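# The outer space of a free product determines the group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerch proved that for $n\ge4$ every symmetry of the spine of the outer space of $W_n=\mathbb Z/2*\dots*\mathbb Z/2$ comes from $\mathrm{Out}(W_n)$. We extend this to all free products $A_1*\dots*A_n*F_k$ whose spine has dimension at least two, with no hypothesis on the nontrivial groups $A_i$. More strongly, every isomorphism between two such spines is induced by an isomorphism of the groups. The same holds for the free splitting complex, the flip graph of maximal splittings, and the Lipschitz metric. The dimension bound is sharp.

## 1. Introduction

Let $G=A_1*\dots*A_n*F_k$, where the $A_i$ are arbitrary nontrivial groups and $F_k$ is free of rank $k$. Let $\mathcal A$ be the set of conjugacy classes of the $A_i$. An *isomorphism of pairs* $(G,\mathcal A)\to(G',\mathcal A')$ is a group isomorphism taking $\mathcal A$ onto $\mathcal A'$. We write $\mathrm{Out}(G,\mathcal A)$ for the automorphisms of the pair modulo inner ones.

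A *splitting* is a minimal cocompact action of $G$ without inversions on a simplicial tree with at least one edge, such that edge stabilizers are trivial, each $A_i$ fixes a vertex, and vertices with trivial stabilizer have valence at least 3. Splittings are taken up to equivariant isomorphism. A splitting is *Grushko* if its nontrivial vertex stabilizers are exactly the conjugates of the $A_i$. We say that $S$ *refines* $T$ if $T$ is obtained from $S$ by collapsing edge orbits. Two splittings are *compatible* if they have a common refinement.

We consider five objects.

* The **spine** $K$ of the Guirardel–Levitt outer space [GL] is the order complex of the poset of Grushko splittings.
* The **free splitting complex** $\overline K$ is the order complex of the poset of all splittings.
* The **graph of one-edge splittings** $\mathcal S$ has as vertices the splittings with one edge orbit. Two are adjacent if they are compatible.
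* The **flip graph** $\mathcal F$ has as vertices the maximal splittings. Two are adjacent if they agree after collapsing one edge orbit in each.
* **Outer space** $\mathcal O$ is the set of metric Grushko splittings of covolume one. It carries the asymmetric Lipschitz metric $d=\log\Lambda$, where $\Lambda(X,Y)=\sup_g \ell_Y(g)/\ell_X(g)$. Here $\ell$ is translation length and $g$ ranges over hyperbolic elements. An isomorphism of outer spaces is a bijection preserving $d$.

The spine has dimension $n+2k-2$ if $n\ge1$, and $2k-3$ if $n=0$ and $k\geq 2$. So it has dimension at least two exactly when
$$n+k\ge3\quad\text{and}\quad (n,k)\ne(3,0).\tag{$*$}$$

**Theorem A.** *Let $(G,\mathcal A)$ and $(G',\mathcal A')$ satisfy $(*)$, and let $\mathcal X$ be any one of $K,\overline K,\mathcal S,\mathcal F,\mathcal O$. Every isomorphism $\mathcal X(G,\mathcal A)\to\mathcal X(G',\mathcal A')$ is induced by an isomorphism of pairs, which is unique up to inner automorphisms. In particular, the natural map*
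$$\mathrm{Out}(G,\mathcal A)\longrightarrow\mathrm{Aut}(\mathcal X(G,\mathcal A))$$
*is an isomorphism.*

Isomorphisms preserve the conjugacy classes of the factors $A_i$ in a Grushko decomposition, so we obtain the following.

**Corollary B.** *Let $G,G'$ be finitely generated groups whose Grushko decompositions satisfy $(*)$. Their spines are isomorphic, or their outer spaces isometric, if and only if $G\cong G'$. Moreover $\mathrm{Aut}(K)=\mathrm{Isom}(\mathcal O)=\mathrm{Out}(G)$.*

For example, the free products of four copies of $\mathbb Z/4$ and of four copies of $(\mathbb Z/2)^2$ have non-isomorphic spines.

### Previous results

For $F_k$ with $k\ge3$, rigidity was proved by Bridson and Vogtmann [BV] for the spine and by Aramayona and Souto [AS] for the free splitting graph. Francaviglia and Martino [FM1] proved it for the Lipschitz metric, and also for its symmetrization, which we do not treat. The theorem of [AS] has since been strengthened to finite rigid sets [BL] and extended to sphere complexes of infinite graphs [HKRSU].

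For $W_n$ with $n\ge4$, Piggott [Pi] proved rigidity of McCullough–Miller space, and Guerch [G1] proved it for $K$ and $\overline K$. Guerch later treated further graphs of splittings of $W_n$, and computed the abstract commensurator of $\mathrm{Out}(W_n)$ for $n\ge5$ [G2].

### What is new

The main theorems of [G1] are the cases $G=G'=W_n$, $\mathcal X\in\{K,\overline K\}$ of Theorem A. To my knowledge, the following are new:

1. rigidity for arbitrary factors and for mixed products with $n,k>0$, including spines that are not locally finite;
2. the recovery of the group structure of the factors from the space;
3. the statements for $\mathcal F$ and $\mathcal O$, even when $G=W_n$.

### Sharpness

The statement for $K$ fails for every other pair $(n,k)$ for which $K$ is nonempty.

* For $(2,0)$ and $(0,1)$ the spine is a point.
* For $(1,1)$ it is a cone on $|A_1|$ points, so it does not determine $A_1$.
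* For $(3,0)$ it is a tree in which each maximal splitting has three neighbours, of valences $|A_1|,|A_2|,|A_3|$. It depends only on these cardinalities.
* For $(0,2)$ the element $-I\in \mathrm{GL}_2(\mathbb Z)$ acts trivially.

### Method

We first treat the flip graph, and deduce the other cases from it. Links of codimension-two faces are recognized by short circuits, in the spirit of Margalit's work on the pants graph [Mar]. Some of these links encode the multiplication tables of the $A_i$. This produces a group isomorphism that agrees with the given map on one ball of radius one, and the agreement then propagates.

From now on all pairs satisfy $(*)$.

## 2. Splittings, chambers and panels

We name edge orbits by the edges of the quotient graph. We write $S/E$ for the result of collapsing a set $E$ of them. Let $\Sigma(S)$ be the set of one-edge splittings refined by $S$.

The next lemma is standard (see [SS]). We include a proof because $G$ need not be finitely generated.

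**Lemma 2.1.**

*(a) Distinct edge orbits of $S$ give distinct elements of $\Sigma(S)$. Moreover, $S$ refines $T$ if and only if $\Sigma(T)\subset\Sigma(S)$. In that case the edges of the tree $T$ are canonically identified with edges of the tree $S$.*

*(b) Every nonempty finite set of pairwise compatible one-edge splittings is $\Sigma(S)$ for some splitting $S$.*

*Proof.* For $g\ne1$, let $g^+$ be the unique fixed vertex of $g$ in $S$ if $g$ is elliptic, and its attracting end otherwise. For an oriented edge $e$ of the tree, define the *half-space*
$$H(e)=\{g\ne1: g^+\text{ lies on the positive side of }e\}.$$
Collapsing other edge orbits does not change $H(e)$.

Each half-space contains a pair $g,g^{-1}$. Indeed, by minimality $e$ lies on the axis of a hyperbolic element $u\in H(e)$. End stabilizers are cyclic and $G$ is not, so some $g$ moves the repelling end of $u$. Then $u^jg^{\pm1}u^{-j}\in H(e)$ for large $j$.

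Every vertex has nontrivial stabilizer or valence at least three. It follows that $H(e)\subset H(e')$ if and only if the positive side of $e$ is contained in that of $e'$. Thus the $G$-set of half-spaces, ordered by inclusion, determines $S$ up to a unique equivariant isomorphism. Collapsing deletes orbits of half-spaces. This proves (a).

For (b), take all half-spaces of the given splittings $S_i$. They are pairwise nested. Suppose infinitely many lie between two of them. After passing to complements if necessary, some half-space $H$ lies in every term of a strictly decreasing sequence of half-spaces of a single $S_i$. All elements of $H$ then have the same attracting end in $S_i$. This is impossible because $H$ contains a pair $g^{\pm1}$.

By Dunwoody's theorem [Du], a nested family that is closed under complements and has finite intervals is the set of oriented edges of a tree. This $G$-tree collapses onto each $S_i$. It is minimal, because each edge lies on an axis. An element that is elliptic in every $S_i$ is elliptic in it. As edge stabilizers are trivial, each $A_j$ therefore fixes a vertex. Finally, distinct edges have distinct half-spaces, so no vertex of valence two has trivial stabilizer. ∎

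We use two more standard facts. Every splitting is refined by a Grushko splitting, by the Kurosh subgroup theorem. Also $K$ is connected: it is contractible by [GL], and connectedness follows from Stallings folds. See [HM] for both tools in the setting of arbitrary groups.

### Refinements of a Grushko splitting

The quotient graph of a Grushko splitting $S$ has rank $k$. It has $n$ *labelled* vertices, namely those with nontrivial group. The collapse $S/E$ is Grushko exactly when $E$ is a forest with at most one labelled vertex in each component. We then call $E$ *collapsible*.

Refinements of $S$ are obtained by blowing up the vertices of the quotient independently.

* At an unlabelled vertex, one inserts a tree whose leaves are the half-edges there.
* At a vertex with group $A$ and set of half-edges $D$, choose lifts to identify the edges at a lifted vertex with $A\times D$. A new edge of the tree separates a set $\{(a_i,i):i\in I\}$ from the fixed point of $A$, where $I\subset D$ and $|I|\ge2$. No index is repeated, because edge stabilizers are trivial. So a new edge orbit is specified by $I$ and an element of $A\backslash A^I$. Two of these are compatible exactly when their supports are disjoint or one is a restriction of the other.

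By Lemma 2.1, different choices give different splittings.

We call maximal splittings *chambers*. They are the Grushko splittings in whose quotient the labelled vertices have valence one and all others have valence three. Each has $M=3k+2n-3$ edges. In particular,
$$\text{there are no $M+1$ pairwise compatible one-edge splittings.}\tag{2.1}$$

An edge of a chamber is a *leaf edge* if it ends at a labelled vertex, a *loop* if its endpoints coincide, and *inner* otherwise. The edge adjacent to a loop is its *stalk*. By $(*)$, a stalk is inner and has a loop at only one end.

For a non-loop edge $e$ of a chamber $C$, the *panel* $P(C,e)$ is the set of chambers refining $C/e$. It has three elements if $e$ is inner, and $|A|$ elements if $e$ is a leaf edge with group $A$. Passing to another element of the panel is called *flipping* $e$. A loop cannot be flipped: collapsing it gives a valence-one vertex with infinite cyclic group, which can only be blown up to that loop again.

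**Lemma 2.2.** *The graph $\mathcal F$ is connected, and its maximal cliques are the panels.*

*Proof.* Three pairwise adjacent chambers that are not in one panel would have edge sets $\sigma\cup\{a,b\}$, $\sigma\cup\{b,c\}$ and $\sigma\cup\{a,c\}$. This contradicts (2.1), and the second claim follows.

Since $K$ is connected, it remains to connect the chambers refining a given Grushko splitting. Such a chamber is specified by a trivalent tree at each vertex, whose leaves are the half-edges. At a labelled vertex with $|D|\geq2$, the tree has an additional root leaf, and one also specifies an element of $A\backslash A^D$. Any two trivalent trees with the same leaves are related by inner flips, which preserve this element. When the half-edge $i$ is next to the root, flipping the leaf edge changes the $i$-th coordinate arbitrarily. ∎

## 3. Residues

A *corner* at $C$ is a pair of distinct panels containing $C$, or equivalently a pair $e,g$ of distinct non-loop edges. Its *residue* $R(C;e,g)$ is the set of chambers refining $C/\{e,g\}$.

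These chambers are the edges of a graph $L$, the *link*, whose vertices are the one-edge splittings that can be added to $C/\{e,g\}$. There are four types of corners.

| Type | The edges $e,g$ | Link |
|---|---|---|
| I | disjoint | complete bipartite, with both parts of size at least 2 |
| II | both inner, with exactly one common vertex | the Petersen graph |
| III | a leaf edge with group $A$ and an adjacent inner edge | the net $\mathcal N(A)$ |
| IV | two adjacent leaf edges (a *cherry*), or two inner edges with the same endpoints (a *bigon*) | see Lemma 3.3 |

In types I–III the pair is collapsible, and the link is read off from Section 2. In type IV we call $e$ and $g$ *twins*. An edge has at most one twin, since otherwise $(n,k)$ would be $(3,0)$ or $(0,2)$.

The *net* $\mathcal N(A)$ is the following bipartite graph. Its *points* are the classes $[a_1,a_2,a_3]\in A\backslash A^3$. Its *lines of direction $ij$* are the elements of $A\backslash A^{\{i,j\}}$, for $ij\in\{12,13,23\}$. Incidence is restriction. A chamber of the residue is an incident pair $(p,\lambda)$, in which the point $p$ is the leaf edge and the line $\lambda$ is the inner edge.

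Each point lies on one line of each direction, and two lines of different directions meet in exactly one point. Hence $\mathcal N(A)$ is connected, has no 4-cycle, and any two adjacent edges lie on a hexagon.

The next lemma is the classical fact that isotopic groups are isomorphic [Al].

**Lemma 3.1.** *Suppose an isomorphism $\mathcal N(A)\to\mathcal N(A')$ sends the point $[1,1,1]$ to $[1,1,1]$. Up to a permutation of coordinates, it is given by $[a_1,a_2,a_3]\mapsto[\theta a_1,\theta a_2,\theta a_3]$ for a group isomorphism $\theta:A\to A'$.*

*Proof.* The graphs are connected and bipartite, so points go to points. Distinct lines have the same direction exactly when they are disjoint. So after permuting coordinates, each direction is preserved.

Label the lines through $[a_1,a_2,a_3]$ by $x=a_1^{-1}a_2$, $y=a_2^{-1}a_3$ and $xy$. The isomorphism gives bijections $\alpha,\beta,\gamma:A\to A'$ with $\gamma(xy)=\alpha(x)\beta(y)$ and $\alpha(1)=\beta(1)=1$. Setting $x=1$ or $y=1$ gives $\alpha=\beta=\gamma$, and this map is a homomorphism. ∎

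**Lemma 3.2.** *An automorphism of a link of type I, II or III that fixes an edge and all edges meeting it is the identity.*

*Proof.* It fixes both endpoints of the edge and all their neighbours. In type I these are all the vertices. In the Petersen graph, each of the four remaining vertices is the unique common neighbour of two fixed vertices. In a net, choose coordinates so that the fixed point is $[1,1,1]$. The three lines through it are fixed, so Lemma 3.1 applies with no permutation. All points of one of these lines are fixed, so $\theta=\mathrm{id}$. ∎

A *circuit* is a closed edge path in $\mathcal F$ in which no two cyclically consecutive edges lie in the same panel. It determines a corner at each of its chambers. Circuits in a residue correspond to closed non-backtracking paths of the same length in its link.

**Lemma 3.3.** *A residue of type IV contains no circuit.*

*Proof.* Collapsing a cherry gives a vertex of the tree with stabilizer $A*B$ and one orbit of incident edges. Fix such an edge $h$. In every chamber of the residue, this vertex is replaced by the Bass–Serre tree of $A*B$, with $h$ attached at the midpoint of an edge. By Lemma 2.1(a), the chamber determines this midpoint.

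Flipping the $A$-leaf edge moves the attaching point to an adjacent edge, across a vertex of type $A$, and likewise for $B$. Along a circuit the two kinds of flip would alternate. The attaching point would then follow a geodesic in a tree, so it could not return.

Collapsing a bigon gives a vertex with stabilizer $\langle t\rangle$ and incident edges $h_j=t^jh_0$ and $h'_j=t^jh'_0$. In a chamber of the residue, the two added edges form either a bigon or a loop with its stalk. A chamber of the second kind lies in only one panel of the residue, so it is on no circuit in the residue.

In a chamber of the first kind, the edges are attached along the axis of $t$ in the order $\dots,h_0,h'_m,h_1,h'_{m+1},\dots$. These chambers are parametrized by $m\in\mathbb Z$, and a flip between two of them changes $m$ by $\pm1$. So they span a line in $\mathcal F$. ∎

**Lemma 3.4.** *A circuit of length 4 or 5 lies in a residue. So does a circuit of length 6 with no corner of type I.*

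*Proof.* Write the circuit as $(C_i)_{i\in\mathbb Z/m}$, where $\Sigma(C_i)$ is obtained from $\Sigma(C_{i-1})$ by removing $r_i$ and inserting $s_i$. By (2.1), $r_i$ and $s_i$ are incompatible. By the definition of a circuit, $r_{i+1}\ne s_i$. Hence $s_i\in\Sigma(C_{i+1})$, and so $s_{i+1}\ne r_i$.

Call a one-edge splitting *moving* if it belongs to some but not all of the $C_i$. We have shown that each run of consecutive chambers in which it is present, or in which it is absent, has length at least two. Since $m\le6$, it has exactly one run of presence. So there are exactly $m$ moving splittings, namely the $s_i$.

Every $C_i$ contains the same number $c$ of moving splittings, and the lengths of the $m$ runs of presence add up to $cm$. We must show that $c=2$.

If $m\le5$, each run of presence has length at most $m-2\le3$. Now let $m=6$. Then $r_i$ and $s_{i+1}$ are incompatible. Otherwise $r_i,r_{i+1},s_i,s_{i+1}$ would form a 4-cycle in the link of the corner at $C_i$, and that corner would have type I. As $s_{i+1}\in\Sigma(C_{i+2})$, it follows that $r_i$ is absent from $C_i,C_{i+1},C_{i+2}$. So again each run of presence has length at most three.

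Thus if $c\ne2$, all runs of presence have length three, $m\in\{5,6\}$, and the moving part of $C_i$ is $\{s_{i-2},s_{i-1},s_i\}$. In particular $r_i=s_{i-3}$. If $m=5$, then $r_i=s_{i+2}$ is compatible with $s_i$. If $m=6$, then $r_i=s_{i+3}$ is compatible with $s_{i+1}$. Both are contradictions. ∎

**Proposition 3.5.** *An isomorphism $f:\mathcal F\to\mathcal F'$ of flip graphs preserves the type of every corner. It maps each residue of type I, II or III onto a residue, and induces an isomorphism of their links.*

*Proof.* By Lemma 2.2, $f$ preserves panels, corners and circuits. By the table and Lemmas 3.3 and 3.4, a corner has

* type I exactly when it lies on a circuit of length 4;
* type II exactly when it lies on a circuit of length 5;
* type III exactly when it has neither of these types and lies on a circuit of length 6 with no corner of type I.

So types are preserved.

Let $R$ be a residue of type I, II or III. Each $C\in R$ has one corner whose residue is $R$. Let $R'(C)$ be the residue of the image corner. Adjacent chambers $C,D\in R$ lie on a circuit in $R$ of length 4, 5 or 6 respectively. Its image lies in one residue by Lemma 3.4, so $R'(C)=R'(D)$.

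Since $R$ is connected, $f(R)$ lies in a single residue $R'$. The same argument for $f^{-1}$ gives $f(R)=R'$. The vertices of the link correspond to the panels contained in the residue, so $f$ induces an isomorphism of links. ∎

## 4. Rigidity of the flip graph

### Propagation

**Proposition 4.1.** *An automorphism $f$ of $\mathcal F$ that fixes a chamber $C$ and all its neighbours is the identity.*

*Proof.* In this proof, "fixed" means fixed pointwise. Proposition 3.5 and Lemma 3.2 give the following rule.

> (R) If $P(D,b)$ and $P(D,g)$ are distinct fixed panels and $b,g$ are not twins, then $R(D;b,g)$ is fixed.

Let $C_1$ be obtained from $C$ by flipping $e$ to $e_1$. Since $\mathcal F$ is connected, it suffices to show that every panel $P(C_1,g)$ is fixed. This is given for $g=e_1$.

Suppose $g\ne e_1$ is not a twin of $e_1$. Then $C_1/\{e_1,g\}=C/\{e,g\}$ is Grushko. So $e,g$ form a corner of type I, II or III at $C$, and (R) shows that $P(C_1,g)$ is fixed.

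There remains at most one edge $g$, the twin of $e_1$. Since $f$ fixes $C_1$ and preserves all other panels at $C_1$, it preserves $P(C_1,g)$.

*The bigon case.* The two other chambers of $P(C_1,g)$ have different numbers of loops. Indeed, $e_1$ is a loop in exactly one of them, and by $(*)$ no other loop is created. So they lie in different numbers of panels, and $f$ cannot exchange them.

*The cherry case.* Let $A$ be the group of the leaf edge $e_1$. Let $h$ be the third edge at the common vertex of $e_1$ and $g$. It is inner by $(*)$. The residue $R=R(C_1;e_1,h)=R(C;e,h)$ has link $\mathcal N(A)$, and it is fixed by (R).

Number the three half-edges at the $A$-vertex of $C_1/\{e_1,h\}$ so that the first belongs to $g$. In every chamber $(p,\lambda)$ of $R$, the edge $g$ is a leaf edge. It is never a twin of the inner edge $\lambda$. It is a twin of $p$ only when $\lambda$ has direction $23$.

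Call $D\in R$ *good* if $P(D,g)$ is fixed. By (R), goodness passes from $(p,\lambda)$ to every $(p,\lambda')$. If $\lambda$ has direction $12$ or $13$, it also passes to every $(p',\lambda)$. Every line of direction $12$ meets every line of direction $13$, so these moves connect all of $R$. Since $C$ is good, so is $C_1$. ∎

### Proof of Theorem A for $\mathcal F$

Let $f:\mathcal F(G,\mathcal A)\to\mathcal F(G',\mathcal A')$ be an isomorphism.

**Step 1: an isomorphism of finite trees.** A chamber has at most $k$ loops. Call it *tree-like* if it has exactly $k$. The tree-like chambers are those lying in the smallest number of panels, so $f$ preserves them. Fix one, $C$, and put $C'=f(C)$.

Deleting the loops from their quotient graphs leaves trees $\tau,\tau'$ with vertices of valence 1 and 3. The terminal edges of $\tau$ are its $n$ leaf edges and $k$ stalks, and $n+k\ge3$.

The action of $f$ on panels gives a bijection $\beta:E(\tau)\to E(\tau')$ that preserves types of corners, and hence adjacency. Trivalent vertices correspond to triples of pairwise adjacent edges. So $\beta$ comes from a unique isomorphism $\tau\to\tau'$.

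The inner edges form a subtree of $\tau$ with $n+2k-3\ge1$ edges. If there are at least two, they are exactly the edges that occur in corners of type II. If there is only one, then $(n,k)$ is $(4,0)$ or $(2,1)$. In that case there is no corner of type II, and the inner edge is the only edge of $\tau$ without a twin. The same holds for $\tau'$.

Hence $\beta$ preserves inner edges, leaf edges and stalks. In particular $(n,k)=(n',k')$.

**Step 2: candidate isomorphisms.** Lift $\tau$ to a subtree $\tilde\tau$ of the tree $C$. Replacing the $A_i$ by conjugates, assume they are the stabilizers of its labelled vertices. Let $t_j$ translate the end of the $j$-th stalk by one edge along the lift of its loop. By Bass–Serre theory,
$$G=A_1*\dots*A_n*\langle t_1\rangle*\dots*\langle t_k\rangle.$$
Do the same for $C'$, with indices matched by $\beta$.

Given isomorphisms $\theta_i:A_i\to A_i'$ and signs $\varepsilon_j$, define $\varphi:G\to G'$ by
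$$\varphi|_{A_i}=\theta_i,\qquad \varphi(t_j)=(t'_j)^{\varepsilon_j}.$$
The map $\beta:\tilde\tau\to\tilde\tau'$ extends to a $\varphi$-equivariant isomorphism $C\to C'$. So the induced map $\varphi_*$ of flip graphs sends each $P(C,e)$ to $P(C',\beta e)$. We now find parameters for which $\varphi_*=f$ on all these panels.

**Step 3: leaf edges.** Let $e$ be the edge of $\tilde\tau$ at the vertex fixed by $A_i$. Let $x,y$ be the other two edges at its trivalent end, with $x$ inner. The chambers of $P(C,e)$ are the $C_a$, for $a\in A_i$, where the new edge of $C_a$ cuts off $\{ay,x\}$. Define $C'_{a'}$ in the same way, using $\beta x$ and $\beta y$.

As coordinates for the net of $R(C;e,x)$, use $y$ followed by the two other edges at the far end of $x$. Then $C_a=([a,1,1],\lambda)$, where $\lambda$ is the line of direction $23$ through $[1,1,1]$. Use the analogous coordinates for $C'$.

The isomorphism of nets induced by $f$ sends $[1,1,1]$ to $[1,1,1]$ and $\lambda$ to the corresponding line, because these vertices represent the panels $P(C,x)$ and $P(C,e)$. The permutation in Lemma 3.1 therefore fixes the first coordinate. We obtain an isomorphism $\theta_i:A_i\to A_i'$ with
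$$f(C_a)=C'_{\theta_i(a)}.$$
With this $\theta_i$, and no other, $\varphi_*=f$ on $P(C,e)$. This holds whatever the other parameters are.

**Step 4: stalks.** Let $e$ be the $j$-th stalk. Its two flips correspond to the two ways of pairing the half-edges of its loop with the two edges at its other end. Changing $\varepsilon_j$ exchanges their images under $\varphi_*$, and the other parameters have no effect on them. So exactly one sign $\varepsilon_j$ gives $\varphi_*=f$ on $P(C,e)$.

**Step 5: the other inner edges.** Such an edge $e$ meets four distinct edges $x_1,\dots,x_4$ of $\tau$. The chambers $D\in P(C,e)$ correspond to the three pairings of these edges, and two of the edges are adjacent in $D$ exactly when they are paired.

The residue $R(C;e,x_a)$ has type II or III. Apart from $P(C,e)$, its only panel at $D$ is $P(D,x_a)$. By Proposition 3.5, $f$ therefore sends $P(D,x_a)$ to $P(fD,\beta x_a)$. Since $f$ preserves types of corners, the pairing of $fD$ is the image under $\beta$ of the pairing of $D$. Thus $fD=\varphi_*D$.

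Now $\varphi_*^{-1}f$ fixes $C$ and all its neighbours. Proposition 4.1 gives $f=\varphi_*$.

**Step 6: uniqueness.** Suppose an automorphism $\varphi$ of $(G,\mathcal A)$ acts trivially on $\mathcal F$. There is a $\varphi$-equivariant automorphism $\Phi$ of the tree $C$. Every panel at $C$ is preserved, so $\Phi$ induces the identity on $\tau$.

After changing $\varphi$ by an inner automorphism, $\Phi$ fixes a trivalent vertex of $\tilde\tau$. It then fixes $\tilde\tau$ pointwise, because the non-terminal vertices of $\tilde\tau$ have trivial stabilizers. So $\varphi$ has the form given in Step 2. By Steps 3 and 4, all $\theta_i$ are the identity and all $\varepsilon_j=1$. ∎

An automorphism acting trivially on any of the other four objects fixes every chamber. So uniqueness in Theorem A now holds in all cases, and only existence remains.

## 5. The complexes $\mathcal S$, $K$ and $\overline K$

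### Proof of Theorem A for $\mathcal S$

By Lemma 2.1, the maximal cliques of $\mathcal S$ are the sets $\Sigma(C)$, where $C$ is a chamber. An isomorphism therefore induces an isomorphism of flip graphs. By Section 4, we may assume that it is an automorphism preserving every $\Sigma(C)$.

A non-loop edge $e$ of $C$ is the only element of $\Sigma(C)\setminus\Sigma(D)$, where $D$ is a flip of $C$ at $e$. So it is fixed. Every one-edge splitting is a non-loop edge of some chamber, since a loop stops being a loop when its stalk is flipped. ∎

### Recovering the order

Let $\mathcal P$ be either the poset of Grushko splittings or the poset of all splittings. It is graded by the number of edges. Number the ranks $0,\dots,r$. By $(*)$, $r\ge2$.

For $S\in\mathcal P$, the sets $E$ with $S/E\in\mathcal P$ are the independent sets of a matroid. In the first case it is the graphic matroid of the quotient graph with its labelled vertices identified. In the second case the independent sets are all proper subsets.

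**Lemma 5.1.** *Some $S\in\mathcal P$ of rank 2 has three edges $e_1,e_2,e_3$ that are dependent but pairwise independent.*

*Proof.* For the poset of all splittings, take any splitting with three edges. For the Grushko poset, construct a quotient graph as follows.

If $n\ge2$, start with a path $e_1e_2e_3$ with labelled ends. Attach $n-2$ leaf edges and $k$ further edges to its two middle vertices. Since $n-2+2k\ge2$, both can be given valence at least three.

If $n\le1$, start with a triangle $e_1e_2e_3$ with unlabelled vertices. Attach $n$ leaf edges and $k-1$ further edges. Since $n+2k-2\ge3$, all three vertices can be given valence at least three.

In both cases, extend $\{e_1,e_2\}$ to a basis of the matroid and collapse the other elements of that basis. ∎

**Lemma 5.2.** *An isomorphism $f:K\to K'$ or $f:\overline K\to\overline K'$ preserves the order.*

*Proof.* Any two maximal chains are connected by a sequence of changes of one element at a time. Indeed, the maximal chains ending at a given chamber correspond to the ordered bases of its matroid, and these are connected by adjacent transpositions and exchanges of the last element. Adjacent chambers lie in maximal chains that differ only at the top, and $\mathcal F$ is connected.

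It follows that $f$ permutes the ranks by a single permutation $\pi$.

Say that two ranks $i\ne j$ are *linked* if some chain missing exactly these ranks has, in its link, incomparable elements of ranks $i$ and $j$. The permutation $\pi$ preserves this relation. Ranks with $|i-j|\ge2$ are not linked, by transitivity. Consecutive ranks are linked:

* for $\{0,1\}$, use $S/e_1$ and $S/\{e_2,e_3\}$ from Lemma 5.1;
* for $\{r-1,r\}$, use a residue of type II or III;
* for the remaining pairs the link is a hexagon, since intervals are Boolean.

Hence $\pi$ is the identity or the reversal, and $f$ preserves or reverses the order.

By Lemma 2.1, three elements that pairwise have upper bounds have a common upper bound. On the other hand, $S/e_1,S/e_2,S/e_3$ pairwise have lower bounds but have no common lower bound. So $f$ cannot reverse the order. ∎

### Proof of Theorem A for $\overline K$ and $K$

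By Lemma 5.2, an isomorphism of free splitting complexes restricts to an isomorphism of the graphs $\mathcal S$. By Lemma 2.1 it is determined by this restriction. So the result for $\overline K$ follows from that for $\mathcal S$.

By Lemma 5.2, an isomorphism of spines induces an isomorphism of flip graphs. We may therefore assume that it fixes every chamber. Every Grushko splitting is $C/E$ for a chamber $C$ and a collapsible set $E$. Each edge of $E$ can be flipped, so $C/E$ is the greatest lower bound of the chambers refining it. Hence it is fixed. ∎

## 6. The Lipschitz metric

Write $x_s$ for the length in $X\in\mathcal O$ of the edge given by the one-edge splitting $s$, with $x_s=0$ if there is no such edge. The *open simplex* of a Grushko splitting $S$ consists of the points whose support is $\Sigma(S)$. Its *closed simplex* consists of the points of $\mathcal O$ whose support is contained in $\Sigma(S)$.

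We give $\mathcal O$ the topology of the metric
$$d_{\rm sym}(X,Y)=d(X,Y)+d(Y,X)=\sup\log\frac{\ell_Y}{\ell_X}-\inf\log\frac{\ell_Y}{\ell_X},$$
which every isometry preserves. We use two known theorems.

* (Francaviglia–Martino [FM2].) There is an equivariant map $X\to Y$, linear on edges, with Lipschitz constant $\Lambda(X,Y)$.
* (Mankiewicz [Man].) An isometry from a connected open subset of a real normed space onto an open subset of another is the restriction of an affine map.

**Lemma 6.1.** $\sum_s|x_s-y_s|\le4(\Lambda(X,Y)-1)$.

*Proof.* Let $\psi:X\to Y$ be equivariant and linear on edges, with Lipschitz constant $1+\delta=\Lambda(X,Y)$. It is onto by minimality. The number of preimages of a point has integral at most $1+\delta$ over $G\backslash Y$. So outside a set of measure at most $\delta$ in the quotient, a point $q$ has a single preimage $p$, and both are interior to edges.

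For such a point, $\psi$ maps the two sides of $p$ onto the two sides of $q$. It also sends $g^+$ to $g^+$ for every $g\ne1$. So the edges containing $p$ and $q$ have the same half-spaces, and define the same one-edge splitting.

Therefore $y_s\le(1+\delta)x_s+b_s$, where $b_s\ge0$ and $\sum b_s\le\delta$. This gives $\sum\max(y_s-x_s,0)\le2\delta$. The lemma follows because $\sum x_s=\sum y_s=1$. ∎

Conversely, suppose $X$ lies in the closed simplex of a chamber $C$. The subtrees collapsed by $C\to X$ have bounded diameter. So the number of edges in a period of the axis of $g$ in $C$ is at most a constant times $\ell_X(g)$, and convergence of edge lengths within this simplex implies convergence for $d_{\rm sym}$.

Together with Lemma 6.1, this shows that closed simplices are closed and carry their Euclidean topology. It also shows that the open simplices of chambers are open. They are the components of their union $U$, which is dense.

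**Proposition 6.2.** *An isometry $f:\mathcal O\to\mathcal O'$ maps $U$ onto $U'$.*

*Proof.* The open simplices of the splittings $C/e$, with $e$ not a loop, are dense in the closed set $\mathcal O\setminus U$. By symmetry, it suffices to show that a point $X$ of such a simplex is not mapped into $U'$.

Suppose it is. Then $X$ has a neighbourhood that is a manifold, necessarily of dimension $M-1$. By Lemma 6.1, the closed simplices of the chambers in $P(C,e)$ cover a neighbourhood of $X$.

If there are at least three such chambers, we argue topologically, as in [FM1]. Half-balls about $X$ in two of them form a ball, which is open by invariance of domain. But $X$ is a limit of points in the open simplex of a third chamber, a contradiction.

In the remaining case, $e$ is a leaf edge with group $\{1,a\}\cong\mathbb Z/2$. Here $\mathcal O$ is a manifold near $X$, so a metric argument is needed. We show that the tangent cone at $X$ is not a normed space.

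*The tangent cone.* Let $v$ be the valence-two vertex of $G\backslash X$. Its two edges $p,q$ are distinct by $(*)$. Choose lifts $\tilde p,\tilde q$ at the vertex fixed by $a$. For hyperbolic $g$, consider one period of its axis in $X$, and define:

* $i_h(g)$, the number of crossings of the edge orbit $h$;
* $c_0(g)$, the number of turns in the orbit of $\{\tilde p,\tilde q\}$;
* $c_1(g)$, the number of turns in the orbit of $\{\tilde p,a\tilde q\}$.

Let $V$ be the real span of the functions $i_h$. It contains $\ell_X$. The new edges of the two chambers are crossed $i_p+i_q-2c_0$ and $i_p+i_q-2c_1$ times respectively. So points near $X$ have length functions $\ell_X+u$, with $u$ in one of the sets
$$E_j=V-\mathbb R_{\ge0}\,c_j\qquad(j=0,1).$$
In each of the two simplices, $u$ depends linearly on the change in edge lengths.

On the span of $V,c_0,c_1$, put
$$|u|=\sup(u/\ell_X)-\inf(u/\ell_X).$$
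This is a finite seminorm with kernel $\mathbb R\ell_X$. Two points whose edge lengths are within $\epsilon$ of those of $X$ are at $d_{\rm sym}$-distance $|u-u'|+O(\epsilon^2)$.

By this estimate and Lemma 6.1, the rescalings of $d_{\rm sym}$ about $X$ converge, in the pointed Gromov–Hausdorff sense, to $\bar E_0\cup\bar E_1$ with the metric $|u-u'|$. Here bars denote quotients by $\mathbb R\ell_X$. Lemma 6.1 also shows that the $\bar E_j$ are half-spaces of dimension $M-1$ that meet exactly in their common boundary $\bar V$.

At $f(X)\in U'$, the same computation gives a normed space $B$. So there is a surjective isometry $J:\bar E_0\cup\bar E_1\to B$ with $J(0)=0$. By Mankiewicz's theorem, $J$ is linear on each $\bar E_j$. Their images are opposite half-spaces. Hence there are $\alpha\in V$ and $\mu>0$ such that
$$J(u')=-\mu J(u),\qquad\text{where } u=-c_0,\quad u'=\alpha-c_1.$$

*A constraint on $\alpha$.* For $w\in V$, put
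$$z=w+u-u',\qquad z_0=w+(1+\mu)u,\qquad z_1=w-(1+\mu^{-1})u'.$$
Each of these is a difference of two elements of $E_0\cup E_1$. Applying $J$ gives
$$|z|=|z_0|=|z_1|=\|Jw+(1+\mu)Ju\|.$$
Also $z=(z_0+\mu z_1)/(1+\mu)$. The supremum is convex and the infimum is concave, so equality of the three seminorms forces
$$\sup\frac z{\ell_X}=\frac1{1+\mu}\sup\frac{z_0}{\ell_X}+\frac\mu{1+\mu}\sup\frac{z_1}{\ell_X}.$$
Thus every $g$ that maximizes $z/\ell_X$ also maximizes $z_0/\ell_X$.

Take $w=\alpha-i_p$. Then $z=c_1-c_0-i_p\le0$ and $z_0=\alpha-i_p-(1+\mu)c_0$. So there is a constant $\kappa_p$ such that
$$\alpha(g)-i_p(g)=\kappa_p\,\ell_X(g)\quad\text{whenever } c_0(g)=0\text{ and }c_1(g)=i_p(g).\tag{6.1}$$
The same holds for $q$, with a constant $\kappa_q$.

*Three test elements.* Cut $G\backslash X$ at $v$. The component containing $p$ contains a cycle or a labelled vertex other than $v$. Otherwise it would be a single edge, and we would have $p=q$. So there is a reduced path $\gamma_p$ in the graph of groups that leaves $v$ through $p$, returns through $p$, and does not visit $v$ in between. Choose $\gamma_q$ similarly.

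Closing these paths with the element $a$ gives hyperbolic elements $g_p$ and $g_q$. Also concatenate $\gamma_p$ and $\gamma_q$ cyclically, inserting at each junction the element of $\{1,a\}$ that makes the turn count towards $c_1$. This gives a hyperbolic element $g$. The counts are:

| | $i_p$ | $i_q$ | $c_0$ | $c_1$ |
|---|---|---|---|---|
| $g_p$ | 2 | 0 | 0 | 0 |
| $g_q$ | 0 | 2 | 0 | 0 |
| $g$ | 2 | 2 | 0 | 2 |

Moreover $w(g)=w(g_p)+w(g_q)$ for every $w\in V$.

Both versions of (6.1) apply to $g$, so $\kappa_p=\kappa_q=:\kappa$. The version for $p$ applies to $g_q$, and the version for $q$ applies to $g_p$. Hence $\alpha-\kappa\ell_X\in V$ vanishes on $g_p$ and on $g_q$, but equals $2$ on $g$. This is a contradiction. ∎

### Proof of Theorem A for $\mathcal O$

By Proposition 6.2, an isometry $f$ induces a bijection of chambers, which respects their open and closed simplices. Two distinct chambers are adjacent exactly when the intersection of their closed simplices is nonempty and maximal among such intersections. So $f$ induces an isomorphism of flip graphs.

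Isomorphisms of pairs induce isometries. By Section 4, we may therefore assume that $f$ preserves the simplex of every chamber. It remains to show that $f$ is the identity.

Let $X$ lie in the open simplex of $C$, and put $X'=f(X)$. For a non-loop edge $e$, let $\sigma_e$ be the closed simplex of $C/e$. It is preserved by $f$. We claim that
$$\min_{Y\in\sigma_e}\Lambda(X,Y)=\frac1{1-x_e},\tag{6.2}$$
and that the minimum is attained at the point $X_e$ obtained by collapsing $e$ and rescaling.

The collapse map gives $\Lambda(X,X_e)\le1/(1-x_e)$. For the lower bound, remove the open edge $e$ from $G\backslash C$, discard any isolated vertex, and thicken what remains to a ribbon graph. Its boundary curves together cross each remaining edge twice. Every unlabelled vertex still has valence at least two, so these curves backtrack only at labelled vertices. There we insert nontrivial group elements.

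We obtain hyperbolic elements $g_1,\dots,g_m$ with
$$\sum_j\ell_X(g_j)=2(1-x_e),\qquad \sum_j\ell_Y(g_j)=2\quad\text{for all }Y\in\sigma_e.$$
This proves (6.2). Consequently $x'_e=x_e$ for every non-loop edge $e$.

We finish by induction on the number of loops of $C$. If there are none, then $X'=X$. Otherwise let $e$ be a stalk. Flipping $e$ gives a chamber with fewer loops. By induction and continuity, $f$ fixes $\sigma_e$ pointwise. So
$$\Lambda(X',X_e)=\Lambda(X,X_e)=\frac1{1-x_e}.$$
Each loop $l$ of $C$ represents an element of length $x'_l$ in $X'$ and of length $x_l/(1-x_e)$ in $X_e$. Hence $x_l\le x'_l$. The total lengths are equal, so $X'=X$.

Thus $f$ is the identity on the dense set $U$, and hence on $\mathcal O$. This completes the proof of Theorem A. ∎
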